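\documentclass{amsart}

\usepackage{amssymb} \usepackage{amsfonts} \usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{quest}{Question}

\newcommand{\Ivan}{Ivan\v si\'c}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\half}{\tfrac12}

\title{Two tori in $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a link of two tori in the standard smooth $S^4$ whose complement is an integral arithmetic hyperbolic manifold. The hyperbolic links previously known in $S^4$ have at least five components. One of our tori is unknotted, the other bounds a totally geodesic hypersurface, and the complement has perfect circle-valued Morse functions. More generally, $S^4$ contains a hyperbolic link of $k$ tori for every $2\leq k\leq 6$. The case $k=1$ remains open, but we show that it cannot be obtained by gluing ideal right-angled 24-cells.
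\end{abstract}

\maketitle

\section*{Introduction}

A link of surfaces in $S^4$ is \emph{hyperbolic} if its complement carries a complete hyperbolic metric of finite volume. In this paper we construct a hyperbolic link that consists of only two tori. Links are smooth, and $S^4$ has its standard smooth structure. All the calculations can be checked by hand.

\subsection*{Hyperbolic links in $S^4$}
The complement of a hyperbolic link in $S^4$ has $\chi=2$ and hence volume $8\pi^2/3$. Only finitely many hyperbolic manifolds can therefore occur, and few are known.

The first one was found by \Ivan\ \cite{I, I2} and is the complement of five tori. Martelli \cite[Theorem 1]{Mar} determined this link explicitly and established a list of its properties. Among other things, its complement is integral arithmetic and has many perfect circle-valued Morse functions. \Ivan, Ratcliffe, and Tschantz \cite{IRT} found eleven more complements of tori and Klein bottles in manifolds homeomorphic to $S^4$; see also Saratchandran \cite{S}.

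All these examples are double covers of manifolds in the Ratcliffe -- Tschantz census \cite{RT}. They are tessellated by two ideal right-angled 24-cells, and they cover a right-angled polytope $P^4$ with five ideal vertices, so they have \emph{at least five cusps}. To our knowledge, no hyperbolic link in $S^4$ with fewer than five components was known.

Martelli \cite[Problem 1]{Mar} asked for further hyperbolic links of tori, and whether one torus may suffice. The latter question was also raised by Kolpakov and Slavich \cite{KS}, who built one-cusped hyperbolic manifolds with $\chi=2$. Baykur \cite{Bay} has recently constructed knotted tori in $S^4$ with aspherical complement, by gluing pieces along products of a surface and a circle; that construction does not give hyperbolic complements.

\subsection*{Properties of the link}
Our main result lowers the number of tori from five to two.

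\begin{teo} \label{main:teo}
There is a link $L=T_1\sqcup T_2$ of two tori in $S^4$ such that:
\begin{enumerate}
\item The manifold $M=S^4\setminus L$ is integral arithmetic hyperbolic;
\item There is a diffeomorphism of $S^4$ of order five, with two fixed points, that preserves $L$ and acts isometrically on $M$;
\item The torus $T_2$ is unknotted, and its linking numbers with the closed curves in $T_1$ form the group $5\matZ$;
\item The torus $T_1$ bounds a 3-manifold disjoint from $T_2$ whose interior is totally geodesic in $M$;
\item Every class $(n_1,n_2)\in H^1(M,\matZ)=\matZ^2$ with $|n_1|<|n_2|$ contains a perfect circle-valued Morse function.
\end{enumerate}
\end{teo}

We follow the terminology of \cite{Mar}. The manifold $M$ is \emph{integral arithmetic} if it is the quotient of $\matH^4$ by a lattice contained in $\SO^+(4,1)\cap \GL(5,\matZ)$. A torus is \emph{unknotted} if it bounds a solid torus. The coordinate $n_i$ of a class is its value on a suitably oriented meridian of $T_i$. A circle-valued Morse function, which is required to be a fibration on the cusps, is \emph{perfect} if it has exactly $\chi(M)=2$ critical points.

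\subsection*{The construction}
We first build the quotient $O$ of $M$ by the symmetry of order five. This is an orbifold with two cusps and two singular points, obtained by pairing only four facets of a Ford domain. It has a natural map to the circle, in the style of Bestvina -- Brady \cite{BB} and Battista -- Martelli \cite{BM}.

The main point is that, once the first cusp is filled, each of the two singular fibres of this map collapses to a point. It follows that a suitable filling of both cusps is the union of two cones over a lens space. Its universal orbifold cover is the union of two balls, so we obtain the standard $S^4$ without any handle calculus.

\subsection*{Other numbers of tori}
A different filling of $O$ gives a link of six tori. Links of three and four tori can be obtained from the \Ivan\ link by \emph{mutation}, that is by cutting and regluing along totally geodesic hypersurfaces. The idea of merging the cusps of a manifold tessellated by copies of $P^4$ in this way is due to Kolpakov and Slavich \cite{KS}, who wondered whether it could lead to new link complements in $S^4$.

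\begin{teo} \label{range:teo}
For every $k\in\{2,3,4,5,6\}$ there is a link of $k$ tori in $S^4$ whose complement is integral arithmetic hyperbolic.
\end{teo}

The case $k=5$ is of course due to \Ivan.

\subsection*{Further questions}
By Theorem \ref{main:teo}, the least number of tori in a hyperbolic link in $S^4$ is one or two. We have not been able to decide which. We can only exclude, for a single torus, the kind of tessellation shared by all the earlier examples.

\begin{prop} \label{24:prop}
The complement of a single torus in $S^4$ has no complete hyperbolic metric tessellated face-to-face by ideal right-angled 24-cells.
\end{prop}

\begin{quest}
Is there a torus in $S^4$ with integral arithmetic hyperbolic complement?
\end{quest}

\begin{quest}
Is the component $T_1$ of $L$ knotted?
\end{quest}

\subsection*{Structure of the paper}
We construct $O$ in Section \ref{structure:section}. We identify its fillings and prove Theorem \ref{main:teo}-(1, 2, 3) in Section \ref{filling:section}. Section \ref{geometric:section} contains the proof of Theorem \ref{main:teo}-(4, 5), and Section \ref{other:section} those of Theorem \ref{range:teo} and Proposition \ref{24:prop}.

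Our topological arguments are piecewise-linear (PL), and we refer to \cite{RS} for collapses and regular neighbourhoods. In dimension four, PL manifolds and their locally flat hypersurfaces can be smoothed, uniquely up to diffeomorphism \cite{Ce, HM}. In particular a smooth manifold that is PL homeomorphic to $S^4$ is diffeomorphic to it.

\section{The hyperbolic structure} \label{structure:section}

We construct here the orbifold $O$, and describe it as a complex of cubes.

\subsection{The polyhedron} \label{polyhedron:subsection}
Give $\matR^3$ the Euclidean metric with squared norm
$$q(x,y,z)=x^2+y^2+z^2+xy+yz+zx,$$
and write $\langle\,,\rangle$ for its scalar product. Permutations of the coordinates are isometries. The shortest non-zero vectors of $\matZ^3$ are the unit vectors $\pm e_i$ and $e_i-e_j$. A point of $\matZ^3$ is \emph{even} or \emph{odd} according to the parity of $x+y+z$.

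The even points are the vertices of the familiar tessellation of $\matR^3$ into octahedra and tetrahedra. There is one octahedron with vertices $w\pm e_i$ for each odd point $w$. There is one tetrahedron for each point of $(\half+\matZ)^3$, spanned by the even corners of the coordinate unit cube centred at that point. The edges are the vectors $\pm e_i\pm e_j$ with $i\neq j$, and have length $1$ or $\sqrt3$.

The circumsphere of an octahedron has radius 1, and all the even points other than its vertices lie strictly outside it. Since every triangle is a face of an octahedron, this is the Delaunay tessellation of the even points. Every tetrahedron is a translate of $\pm\Delta$, where $\Delta$ has vertices
$$(0,0,0),\quad (1,1,0),\quad (1,0,1),\quad (0,1,1).$$
The circumcentre of $\Delta$ is $\frac38(1,1,1)$ and its squared circumradius is $\frac{27}{32}<1$.

We use the half-space model $\matH^4=\matR^3\times(0,\infty)$. Let $\Pi$ be the closed region that lies above all the unit hemispheres centred at the even points. By the previous discussion, its faces are as follows.
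\begin{itemize}
\item Each even point $v$ gives a facet $F_v$, lying above the Voronoi cell of $v$.
\item Each Delaunay edge gives a ridge. Its dihedral angle is $2\pi/3$ if the edge has length 1, and $\pi/3$ if it has length $\sqrt3$.
\item Each triangle gives an edge, which joins a real and an ideal vertex.
\item The real vertices correspond to the tetrahedra, hence to the points of $(\half+\matZ)^3$. The ideal vertices are $\infty$ and the odd points.
\end{itemize}

\subsection{The orbifold} \label{orbifold:subsection}
Consider the even vectors
$$m=(1,1,0),\qquad \ell=(0,0,4),\qquad a=(2,0,2),$$
and the groups $\Lambda=\matZ m+\matZ\ell+\matZ a$ and $\Lambda_0=\matZ m+\matZ \ell$. The translations $\tau_\lambda$ with $\lambda\in\Lambda$ preserve $\Pi$. The index of $\Lambda$ in $\matZ^3$ is 8, so $\Pi/\Lambda$ has finite volume and four facets.

Let $A$ and $B$ be the transpositions
$$A(x,y,z)=(x,z,y),\qquad B(x,y,z)=(z,y,x).$$
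For every even point $v=(x,y,z)$ we set
$$v'=v+(0,0,2),\qquad g_v=\begin{cases}A&\text{if $z$ is even,}\\ B&\text{if $z$ is odd.}\end{cases}$$
Let $\gamma_v$ be the reflection in $F_v$ followed by the Euclidean isometry
\begin{equation} \label{pairing:eqn}
v+u\longmapsto v'+g_vu.
\end{equation}
The map \eqref{pairing:eqn} is a symmetry of $\Pi$. Hence $\gamma_v$ is an orientation-preserving isometry of $\matH^4$ that sends $F_v$ to $F_{v'}$, and $\Pi$ to the other side of $F_{v'}$. We have
\begin{equation} \label{relations:eqn}
\gamma_{v+\lambda}=\tau_\lambda\gamma_v\tau_\lambda^{-1}\quad(\lambda\in\Lambda),\qquad \gamma_{v'}\gamma_v=\tau_\ell.
\end{equation}
Since $(0,0,2)\notin\Lambda$, these maps glue the four facets of $\Pi/\Lambda$ in two pairs. We call $O$ the resulting space.

The following function will be used throughout the paper. Let $\zeta\colon\matR\to\matR$ be the function of period 2 with $\zeta(z)=-z$ on $[-\half,\half]$ and $\zeta(z)=z-1$ on $[\half,\tfrac32]$. We define
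$$f(x,y,z)=x-y+\zeta(z).$$
It is invariant under $\Lambda_0$, and it increases by 2 under translation by $a$. For $p\in\matZ^3$, it is affine on the cube
$$K_p=p+[-\half,\half]^3.$$
Its linear part there is $x-y-z$ if the last coordinate of $p$ is even, and $x-y+z$ if it is odd. These forms are invariant under $A$ and $B$ respectively. Therefore \emph{the map \eqref{pairing:eqn} from $K_v$ to $K_{v'}$ preserves $f$.}

\begin{prop} \label{orbifold:prop}
The space $O$ is a complete orientable hyperbolic orbifold of finite volume. Its singular set consists of two points $p_+,p_-$, whose links are lens spaces with fundamental group $\matZ/5\matZ$.
\end{prop}
\begin{proof}
We check the conditions of Poincar\'e's polyhedron theorem, see \cite{EP}.

\emph{Ridges.} Write $(v,d)$ for the ridge $F_v\cap F_{v+d}$, considered as a face of $F_v$. Applying $\gamma_v$ and then passing to the other facet that contains the image, we get
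$$(v,d)\longmapsto (v'+g_vd,\ -g_vd).$$
We record only the vector $d$ and, as a subscript, the parity of the last coordinate of $v$. The 24 possible symbols fall into the four cycles
\begin{gather*}
(0,1,-1)_0\to(0,1,-1)_1\to(1,-1,0)_1,\\
(1,0,-1)_1\to(1,0,-1)_0\to(-1,1,0)_0,\\
(1,1,0)_0\to-(1,0,1)_1\to(1,0,1)_0\to-(1,1,0)_0\to(1,0,1)_1\to-(1,0,1)_0,\\
(1,1,0)_1\to-(0,1,1)_0\to(0,1,1)_1\to-(1,1,0)_1\to(0,1,1)_0\to-(0,1,1)_1,
\end{gather*}
and the negatives of the first two. Along a cycle of length $n$ the point $v$ is displaced by $(0,0,2n)$ minus the sum of the vectors in the cycle. This displacement is $2\ell-m$ for the first two cycles, $\ell+m$ for their negatives, and $3\ell$ for the last two. So every cycle closes up in $\Pi/\Lambda$, with total angle $3\cdot\frac{2\pi}3$ or $6\cdot\frac\pi3$.

The products of the maps $g_v$ along the four cycles are
$$BBA=A,\qquad AAB=B,\qquad (ABA)^2=1,\qquad (BAB)^2=1.$$
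Each product fixes pointwise the plane orthogonal to the initial vector $d$. Hence the return map on the ridge is the identity, and $O$ is non-singular along the ridges.

\emph{Edges.} No edge is identified with its reverse, because only one of its ends is ideal. The link of an edge is a closed connected orientable spherical surface without singularities, so it is the round $S^2$.

\emph{Real vertices.} Consider the vertex dual to $\Delta$. The vertical hyperplanes $x=y$, $y=z$, $z=x$ cut its link into six congruent spherical simplices. One of them is bounded by $x=y$, $y=z$, $F_{(1,1,0)}$, and $F_{(0,0,0)}$. Consecutive faces in this list meet at angle $\pi/3$, and the other pairs at $\pi/2$. This is the Coxeter simplex of type $A_4$, whose group has order 120. So the link of every real vertex of $\Pi$ has $\frac1{20}$ of the volume of $S^3$.

There are eight real vertices modulo $\Lambda$. Regarded as points of $(\half+\matZ)^3$, four of them have $f\equiv\half$ and four have $f\equiv-\half$ modulo 2, and the pairings preserve these values. The first four are represented by the points with $f=\half$, which are determined modulo $\Lambda_0$ by their coordinate $z$ modulo 4. The pairing at $v=0$ sends the three such points
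$$(\half,\half,-\half),\qquad(\half,-\half,\half),\qquad(-\half,-\half,-\half)$$
to points with $z=\frac52,\frac32,\frac32$. Hence all four are identified to one point $p_+$. Changing all signs, the other four are identified to one point $p_-$. The link of $p_\pm$ is a closed spherical 3-manifold with $\frac15$ of the volume of $S^3$, as required.

\emph{Ideal vertices.} On the facets, the pairings agree with Euclidean isometries that preserve the height. Hence they match small horoballs of equal Euclidean diameter at the odd points. There are no facets near $\infty$. So $O$ is complete.
\end{proof}

We have $O=\matH^4/\Gamma$, where $\Gamma$ is generated by the translations in $\Lambda$ and the $\gamma_v$.

\begin{prop} \label{arithmetic:prop}
The group $\Gamma$ is conjugate into $\SO^+(4,1)\cap\GL(5,\matZ)$.
\end{prop}
\begin{proof}
The map $\iota(x,y,z)=(y+z,z+x,x+y)$ commutes with the permutations of the coordinates, and $|\iota p|^2=2q(p)$ in the standard norm. Equip $\matZ^3\times\matZ\times\matZ$ with the quadratic form $(n,b,c)\mapsto|n|^2-2bc$. It is odd and unimodular of signature $(4,1)$, hence equivalent over $\matZ$ to the standard Lorentzian form.

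Represent $p\in\matR^3\subset\partial\matH^4$ by the isotropic vector $(\iota p,1,q(p))$. A permutation of the coordinates permutes the entries of $n$. The inversion in the unit sphere exchanges $b$ and $c$. The translation by $\lambda\in\matZ^3$ acts as
$$(n,b,c)\longmapsto\big(n+b\,\iota\lambda,\ b,\ c+n\cdot\iota\lambda+b\,q(\lambda)\big).$$
These maps are integral, and every element of $\Gamma$ is a product of them.
\end{proof}

\subsection{A cubical model} \label{cubical:subsection}
The cubes $K_p$ subdivide the 3-torus $\partial_1=\matR^3/\Lambda$ into four even and four odd cubes. Every square lies between an even and an odd cube. Let $C$ be the quotient of $\partial_1$ obtained by identifying the even cubes in pairs via \eqref{pairing:eqn}. Its vertices are $p_+$ and $p_-$.

These identifications also pair the faces of the odd cubes. Let $\partial_2$ be the space obtained from the disjoint union of the four odd cubes by gluing their faces accordingly. There are natural maps $\partial_1\to C$ and $\partial_2\to C$. We denote by $\bar O$ the compact orbifold obtained by truncating the cusps of $O$.

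\begin{lemma} \label{cylinder:lemma}
The orbifold $\bar O$ is PL homeomorphic to the mapping cylinder of the map $\partial_1\sqcup\partial_2\to C$.
\end{lemma}
\begin{proof}
The even points have the same Delaunay tessellation for $q$ and for the standard metric of $\matR^3$. The two Voronoi tessellations are therefore isomorphic. Using barycentric subdivisions, we realise this isomorphism by a PL homeomorphism that commutes with $\Lambda$ and with the maps \eqref{pairing:eqn}. The standard Voronoi cell $R_v$ is the union of $K_v$ and of six pyramids, based on the faces of $K_v$ and with apexes at the odd points $v\pm e_i$.

Truncate $\Pi$ near $\infty$ and add its other ideal vertices. We can identify the result with $\matR^3\times[0,1]$, so that $F_v$ becomes $R_v\times\{0\}$ and the pairings are given by \eqref{pairing:eqn}.

For each odd $w$, consider the pyramid with base $K_w\times\{0\}$ and apex $(w,\half)$. Its upper boundary projects homeomorphically onto $K_w$, and the pyramid is also the cone from the ideal vertex $(w,0)$ over this upper boundary. The pairings respect these cone structures.

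The part of $\partial_1\times[0,1]$ that lies above the pyramids is again a copy of $\partial_1\times[0,1]$, and the pairings turn it into the mapping cylinder of $\partial_1\to C$. The cones, with their tips truncated, add to it the mapping cylinder of $\partial_2\to C$.
\end{proof}

From now on we identify $\bar O$ with this mapping cylinder. It is a cube complex, whose 4-cubes are the products of the cubes of $\partial_1$ and $\partial_2$ with $[0,1]$. The function $f$ descends to a map $C\to\matR/2\matZ$. We extend it to
$$f\colon\bar O\longrightarrow\matR/2\matZ$$
by keeping it constant along the factor $[0,1]$. The induced homomorphism $\deg\colon\Gamma\to\matZ$ sends $a$ to 1, and sends $m$, $\ell$, and all the $\gamma_v$ to 0.

\subsection{The second cusp} \label{cusp:subsection}
Both $\gamma_{(1,-1,0)}$ and $\tau_{(0,-2,2)}\gamma_{(1,1,0)}$ send the odd point $(1,0,0)$ to $(1,-1,3)$, and $(0,-2,2)=a-2m$. Therefore
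\begin{equation} \label{mu:eqn}
\mu_0=\gamma_{(1,-1,0)}^{-1}\,\tau_{a-2m}\,\gamma_{(1,1,0)}
\end{equation}
fixes $(1,0,0)$. It is represented by a loop in $\partial_2$, and $\deg\mu_0=1$.

\begin{prop} \label{cusp:prop}
The cusp section $\partial_2$ is a flat 3-torus, and $f\colon\partial_2\to\matR/2\matZ$ is a linear fibration with connected fibres.
\end{prop}
\begin{proof}
Let $w$ be an odd point and $e=\pm e_i$. Take $w$ as the origin and invert in the unit sphere. The hemisphere centred at $w+e$ becomes the vertical hyperplane $\langle u,e\rangle=\half$. So the link of $w$ is the parallelepiped
$$P_w=\big\{u\ :\ |\langle u,e_i\rangle|\leq\half\text{ for }i=1,2,3\big\},$$
and the three coordinates $\langle u,e_i\rangle$ identify it with $K_w$.

Set $g=g_{w+e}$. The face $e$ of $P_w$ is glued via $g$ to the face $ge$ of the link of
$$w+e-ge+(0,0,2).$$
This is the gluing that defines $\partial_2$. The corresponding change of flat charts has linear part $gr_i$, where $r_i$ is the reflection in $e_i^\perp$. Explicitly, $r_i$ replaces the $i$-th coordinate of $(x,y,z)$ with $-x-y-z$.

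The odd points are represented modulo $\Lambda$ by
$$w_0=(1,0,0),\quad w_1=(0,0,1),\quad w_2=(1,0,2),\quad w_3=(0,0,3),$$
and the twelve gluings are the following.
$$
\begin{array}{cc|cc|c}
\text{from}&\text{faces}&\text{to}&\text{faces}&\text{linear part}\\ \hline
w_0&\pm e_1&w_2&\pm e_1&Ar_1\\
w_0&\pm e_2&w_1&\pm e_3&Ar_2\\
w_2&\pm e_2&w_3&\pm e_3&Ar_2\\
w_0&\pm e_3&w_3&\pm e_1&Br_3\\
w_2&\pm e_3&w_1&\pm e_1&Br_3\\
w_1&\pm e_2&w_3&\pm e_2&Br_2
\end{array}
$$
In particular $\partial_2$ is connected. Consider the constant vector fields
$$
\begin{array}{c|cccc}
&w_0&w_1&w_2&w_3\\ \hline
\xi&(1,-1,-1)&(1,-1,1)&(1,-1,-1)&(1,-1,1)\\
\eta&(-1,1,-1)&(-1,-1,1)&(1,-1,1)&(1,1,-1)
\end{array}
$$
on the four parallelepipeds. The linear parts listed above match both of them. So the orientable flat manifold $\partial_2$ has two independent parallel vector fields, and is a 3-torus.

On $P_w$ we have $f=f(w)+\langle u,\xi\rangle$. The gradient of $f$ is therefore parallel, and $f$ is a linear fibration. Its fibres are connected because $\deg\mu_0=1$.
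\end{proof}

\section{The Dehn filling} \label{filling:section}

We now fill the two cusps of $O$, and prove Theorem \ref{main:teo}-(1, 2, 3).

\subsection{Filling the first cusp}
Write $\partial_1=T\times S^1$ linearly, with the circles parallel to $m$. The projection to the first factor is
$$(x,y,z)\longmapsto(x-y,z)\in T=\matR^2/\big(\matZ(0,4)+\matZ(2,2)\big).$$
We set $O_1=\bar O\cup(T\times D^2)$. On $\partial_1$ the map $f$ factors through $T$, so it extends to $O_1$. After absorbing a collar, we can describe $O_1$ as follows: take $T\times D^2$, identify the even cubes of its boundary in pairs, and attach the mapping cylinder of $\partial_2\to C$.

\begin{lemma} \label{submersion:lemma}
The map $f$ is a PL submersion on $\bar O$ and on $O_1$, except at $p_\pm$.
\end{lemma}
\begin{proof}
Near an interior point of a cube on which it is not constant, $f$ is the projection of a product. The cubes of $\bar O$ on which $f$ is constant are the vertices and the edges $\{\text{vertex}\}\times[0,1]$. Away from $p_\pm$ these lie in the collars of $\partial_1$ and $\partial_2$, and $f$ is a fibration on both 3-tori. It is also a fibration on $T\times D^2$.
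\end{proof}

In particular $f\colon O_1\to\matR/2\matZ$ is a bundle over the complement of $\pm\half$. The next lemma is the main step in the proof.

\begin{lemma} \label{collapse:lemma}
The singular fibre $S_\pm=f^{-1}(\pm\half)\subset O_1$ collapses to $p_\pm$.
\end{lemma}
\begin{proof}
The map $p\mapsto-p$ preserves the whole construction and changes the sign of $f$, so it suffices to consider $S_+$. We start by collapsing the part of $S_+$ that lies in the mapping cylinder of $\partial_2\to C$ onto its base.

The level $f=\half$ in $T$ is a circle, parametrised by $z\in\matR/4\matZ$. So what remains of $S_+$ is the solid torus $(\matR/4\matZ)\times D^2$, with some identifications on its boundary. We cut it into four balls
$$[k-\half,k+\half]\times D^2,\qquad k\in\matZ/4\matZ,$$
along four meridian discs.

Its boundary is the level $f=\half$ in $\matR^3/\Lambda_0$. Modulo $\Lambda_0$ there is one cube $K_p$ for every pair $(n,k)\in\matZ\times\matZ/4\matZ$, where $n=f(p)$ and $k$ is the last coordinate of $p$. The cube is even if and only if $n+k$ is even. If $n\in\{0,1\}$, it meets the level in a triangle, whose sides are diagonals of three faces, one in each coordinate direction. Otherwise it meets the level in at most a vertex.

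Hence the lateral annulus of each ball consists of one even and one odd triangle. The boundary of each meridian disc is a single edge: it is the diagonal, parallel to $m$, of a \emph{horizontal} square, that is one on which $z$ is constant. This edge is the horizontal side of exactly one of the four even triangles.

The interiors of the odd triangles are not identified with anything. We collapse each ball through its odd triangle.

The even triangles with indices $k$ and $k+2$ are identified in $C$, so we are left with two triangles and four meridian discs. The six sides of the two triangles are distinct edges, because each square of $\partial_1$ belongs to only one even cube. Both $A$ and $B$ send horizontal squares to non-horizontal ones. Therefore the four discs are attached along four distinct edges, two in each triangle, and the third side of each triangle is free.

We collapse the triangles through their free sides. Now the boundary edge of each disc is free, and the discs collapse to the only vertex $p_+$.
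\end{proof}

\subsection{Filling the second cusp}
We need a standard consequence of the theory of regular neighbourhoods.

\begin{lemma} \label{cone:lemma}
Let $W$ be a compact polyhedron and $p\in W$. Suppose that $W\setminus\{p\}$ is a PL manifold with boundary, and that the link of $p$ is a closed manifold $Y$. If $W$ collapses to $p$, then $W$ is PL homeomorphic to the cone over $Y$, with vertex $p$.
\end{lemma}
\begin{proof}
Choose a triangulation in which the collapse is simplicial, and remove a small open conical neighbourhood of $p$ by truncating the simplices that contain $p$. Every elementary collapse gives a collapse of the truncated simplex through its truncated free face, which keeps the faces created by the truncation. So the remaining manifold collapses onto the part $Y$ of its boundary. By the regular neighbourhood theorem \cite[Chapter 3]{RS} it is a collar $Y\times[0,1]$.
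\end{proof}

Let $\mu\in\pi_1(\partial_2)$ be any class with $\deg\mu=1$. By Proposition \ref{cusp:prop} we can write $\partial_2=T'\times S^1$, where the circles represent $\mu$ and $f$ is the projection to $S^1=\matR/2\matZ$. We set
$$X_\mu=O_1\cup(T'\times D^2).$$
We identify $T$ and $T'$ with the cores of the two fillings.

\begin{prop} \label{suspension:prop}
The orbifold $X_\mu$ is the suspension, with vertices $p_\pm$, of a lens space $Y$ with $\pi_1(Y)=\matZ/5\matZ$. The core $T'$ is a Heegaard torus of the equator $Y$.
\end{prop}
\begin{proof}
Cut $D^2$ along a diameter into two half-discs $D_\pm$, which meet $S^1$ in the arcs $[0,1]$ and $[-1,0]$. Then $X_\mu$ is the union of
$$W_+=f^{-1}[0,1]\cup(T'\times D_+),\qquad W_-=f^{-1}[-1,0]\cup(T'\times D_-)$$
along their common boundary $Y$. The piece $W_+$ collapses to $f^{-1}[0,1]$. By Lemma \ref{submersion:lemma} the latter is a regular neighbourhood of $S_+$ in $O_1$, so by Lemma \ref{collapse:lemma} it collapses to $p_+$. The same holds for $W_-$. By Lemma \ref{cone:lemma} each $W_\pm$ is the cone over the link of $p_\pm$, and the first assertion follows from Proposition \ref{orbifold:prop}.

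Up to collars, the two sides of $T'$ in $Y$ are the regular fibres
$$V_0=f^{-1}(0),\qquad V_1=f^{-1}(1)$$
in $O_1$. The map $(x,y,z)\mapsto(y+1,x,z+1)$ preserves the even points, the lattice $\Lambda$, the vector $m$, and the pairings, and it transforms $f$ into $1-f$. Hence $V_0$ and $V_1$ are homeomorphic.

A torus in a lens space is compressible, so it bounds a solid torus or lies in a ball. In the latter case one side embeds in $S^3$ and has torsion-free homology, while the other has $Y$ as a connected summand. This is excluded by $V_0\cong V_1$. So one side is a solid torus, and hence both are.
\end{proof}

The independence of the result from $\mu$ reflects the known fact that surgeries of multiplicity one on an unknotted torus give back $S^4$, see Montesinos \cite{Mon}.

By Proposition \ref{suspension:prop} the orbifold fundamental group of $X_\mu$ is $\matZ/5\matZ$, and the universal orbifold cover is the suspension of $S^3$. This is a smooth manifold PL homeomorphic, hence diffeomorphic, to $S^4$. Let
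$$L_\mu\subset S^4$$
be the preimage of $T\sqcup T'$. It is a link of tori. Its complement is a manifold that covers $O$ with degree five, so it is integral arithmetic hyperbolic by Proposition \ref{arithmetic:prop}. The preimage of $T'$ is a Heegaard torus of the equator $S^3$, so it is connected and unknotted. It remains to count the components above $T$.

\subsection{The link of tori} \label{link:subsection}
Let $H$ be the abelianisation of the orbifold fundamental group of $O_1$, that is of $\Gamma/\langle\!\langle m\rangle\!\rangle$. Let $\alpha\in H$ be the class of $\gamma_{(0,0,0)}$.

\begin{lemma} \label{homology:lemma}
We have $H=\matZ a\oplus(\matZ/5\matZ)\alpha$. Moreover $\ell=0$ and $\mu_0=a+2\alpha$ in $H$.
\end{lemma}
\begin{proof}
By \eqref{relations:eqn} the class of $\gamma_v$ depends only on $v$ modulo $\Lambda$. For
$$v=(0,0,0),\quad(0,0,2),\quad(1,0,3),\quad(1,0,1)$$
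it is respectively $\alpha$, $\ell-\alpha$, $\beta$, $\ell-\beta$, for some $\beta$.

The product of the $\gamma_v$ along a ridge cycle is the translation by its displacement. We use the first two cycles in the proof of Proposition \ref{orbifold:prop}. Starting from $v=0$, the first cycle visits $(0,-1,3)$ and $(-1,0,5)$, and its negative visits $(0,1,1)$ and $(1,0,3)$. These four points are congruent modulo $\Lambda$. Starting from $v=(1,0,3)$, the second cycle visits $(0,0,6)$ and $(1,-1,8)$, both congruent to $(0,0,2)$. Hence
$$\alpha+2\beta=2\ell-m,\qquad\alpha+2\beta=\ell+m,\qquad\beta+2(\ell-\alpha)=2\ell-m.$$
As $m=0$ in $H$, we get $\ell=0$, $\beta=2\alpha$, and $5\alpha=0$. So $a$ and $\alpha$ generate $H$. The point $(1,-1,0)$ is congruent to $(0,0,2)$, so \eqref{mu:eqn} gives $\mu_0=a+2\alpha$.

The class $a$ has infinite order because $\deg a=1$. Finally $H/\langle\mu_0\rangle$ is generated by $\alpha$ and has order five by Proposition \ref{suspension:prop}, so $\alpha\neq0$.
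\end{proof}

We define
$$L=L_{\mu_0}.$$
The group $\pi_1(T)$ is generated by $a$ and $\ell$, and their images in $H/\langle\mu_0\rangle=\matZ/5\matZ$ are $-2\alpha\neq0$ and $0$. So the preimage of $T$ is a \emph{single} torus $T_1$, whose fundamental group is generated by $5a$ and $\ell$. We call $T_2$ the preimage of $T'$. Then $L=T_1\sqcup T_2$, and Theorem \ref{main:teo}-(1) is proved. A non-trivial deck transformation of $S^4\to X_{\mu_0}$ gives Theorem \ref{main:teo}-(2).

We already know that $T_2$ is unknotted. The map $f$ lifts to the exterior of $T_2$ and has degree one on the meridian $\mu_0$, so its degree on a closed curve is the linking number with $T_2$. Since $\deg(5a)=5$ and $\deg\ell=0$, we get Theorem \ref{main:teo}-(3).

\section{Geometric properties of $L$} \label{geometric:section}

This section contains the proofs of Theorem \ref{main:teo}-(4, 5). Both use the function
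$$s(x,y,z)=x+y+z,$$
which is preserved modulo 2 by $\Lambda$ and by the maps \eqref{pairing:eqn}.

\subsection{A totally geodesic hypersurface}
For $k\in\matZ$, let $H_k\subset\matH^4$ be the vertical hyperplane $s=2k$. We have $s(u)=\half\langle u,(1,1,1)\rangle$ and $q(1,1,1)=6$, so $|s(u)|\leq\sqrt{3/2}<2$ on the unit ball. Therefore $H_k$ meets the facet $F_v$ only if $s(v)=2k$. In that case it is orthogonal to $F_v$, and $\gamma_v(H_k)=H_{k+1}$.

The pieces $\Pi\cap H_k$ are all equivalent under $\Lambda$, and they glue to a properly embedded totally geodesic hypersurface $N\subset O$. It avoids the second cusp, because $s$ is odd at the odd points. It avoids $p_\pm$, because $s$ is not constant on the vertices of $\Delta$. It meets a section of the first cusp in a torus that crosses each circle parallel to $m$ once, because $s(m)=2$.

So $N$ is the interior of a compact 3-manifold in $X_{\mu_0}$ that has boundary $T$ and is disjoint from $T'$. Its preimage in $S^4$ proves Theorem \ref{main:teo}-(4).

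\subsection{Perfect circle-valued Morse functions}
We first look at $f$ near the singular points.

\begin{lemma} \label{link:lemma}
The fibre $S_\pm$ cuts the link of $p_\pm$ into two solid tori.
\end{lemma}
\begin{proof}
Let $U$ be a small conical neighbourhood of $p_+$. The surface $\Sigma=S_+\cap\partial U$ cuts $\partial U$ into a lower part $U_0$ and an upper part $U_1$. By Lemma \ref{submersion:lemma}, the set $E=S_+\setminus\operatorname{int}U$ is a two-sided locally flat 3-manifold. Lemmas \ref{collapse:lemma} and \ref{cone:lemma}, applied to $S_+$, give $E\cong\Sigma\times[0,1]$.

The union of $U$ and a thin product neighbourhood of $E$ is a regular neighbourhood of $S_+$ in $O_1$, and so is $f^{-1}[0,1]$. Comparing their frontiers we find $V_j\cong E\cup U_j\cong U_j$ for $j=0,1$. We know that the $V_j$ are solid tori. The case of $p_-$ is symmetric.
\end{proof}

Like $f$, the function $s$ defines a map $\bar O\to\matR/2\matZ$ that is affine on every cube. It has degree one on $m$ and on every $\gamma_v$, and degree zero on $a-2m$, hence also on $\mu_0$. So the lift of
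$$h=n_1s+n_2f$$
to the exterior $\bar M$ of $L$ represents the class $(n_1,n_2)$.

Suppose $|n_1|<|n_2|$, and change sign if necessary so that $n_2>0$. Along each edge of $C$ both $s$ and $f$ vary by $\pm1$, so $h$ and $f$ increase in the same direction. The way in which the level set through a vertex cuts its link depends, up to isotopy, only on these directions.

Hence the level set of $h$ cuts the link of each vertex of $\partial_1$ and $\partial_2$ into two discs, and $h$ is a fibration on both 3-tori. As in Lemma \ref{submersion:lemma}, it is a submersion on $\bar O\setminus\{p_\pm\}$. At each of the two points of $\bar M$ above $p_\pm$, Lemma \ref{link:lemma} shows that the level set cuts the link $S^3$ into two solid tori. Passing such a point amounts to attaching a 2-handle.

Thus $\bar M$ cut along a regular fibre is a product with two 2-handles attached away from $\partial\bar M$. As in \cite{BM}, smoothing this handle decomposition gives a circle-valued Morse function homotopic to $h$ with exactly two critical points. This proves Theorem \ref{main:teo}-(5).

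\section{Other links of tori in $S^4$} \label{other:section}

We end with the proofs of Theorem \ref{range:teo} and Proposition \ref{24:prop}.

\subsection{Six tori}
By Lemma \ref{homology:lemma} the classes of degree zero in $H$ are the multiples of $\alpha$. Each of them is represented by a loop in a fibre $T'$ of $\partial_2$, because a Heegaard torus carries the fundamental group of $Y$. We can therefore modify $\mu_0$ by such a loop to get a class $\mu\in\pi_1(\partial_2)$ of degree one with $\mu=a$ in $H$.

Both $a$ and $\ell$ vanish in $H/\langle\mu\rangle$, so $T$ lifts to five tori. Hence $L_\mu$ consists of six tori.

\subsection{Three and four tori}
Let $I=I_1\sqcup\dots\sqcup I_5$ be the \Ivan\ link, with indices modulo 5. By \cite[Sections 1.2 and 2.1]{Mar} it can be placed in $S^4\subset\matR^5$ so that the following hold.
\begin{itemize}
\item The complement is tessellated by 32 copies of the right-angled polytope $P^4$, one in each orthant. The ideal vertex $i$ of $P^4$ corresponds to $I_i$.
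\item The torus $I_i$ cuts the 3-sphere $x_i=0$ into two solid tori. Away from $I$, these consist of the copies of two facets of $P^4$ that are opposite at the ideal vertex $i$.
\item The torus $I_i$ consists of 16 squares, one for each choice of signs of the coordinates $x_j$ with $j\neq i$. The four sides of a square lie in the four corresponding hyperplanes, and opposite sides come from facets that are opposite at the ideal vertex $i$.
\item A signed permutation of the coordinates, whose underlying permutation is an affine map of $\matZ/5\matZ$, preserves $I$ and the tessellation, and is an isometry of the complement.
\end{itemize}

The ten facets of $P^4$ correspond to the ten triples of ideal vertices. Two facets that share exactly one ideal vertex are disjoint, and are opposite at that vertex.

The only partition of the indices $j\neq i$ into pairs that is invariant under the affine maps fixing $i$ is $\{i\pm1\},\{i\pm2\}$. Hence the two facets in $x_i=0$ are $\{i,i\pm1\}$ and $\{i,i\pm2\}$. For the same reason $I_i$ is a product of two cycles of four edges, indexed by the quadrants of the planes $(x_{i+1},x_{i-1})$ and $(x_{i+2},x_{i-2})$.

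Let $Z_i$ be the solid torus bounded by $I_i$ that corresponds to the facet $\{i,i\pm2\}$. It meets each of $I_{i+2}$ and $I_{i-2}$ in two circles, and is disjoint from $I_{i\pm1}$. The hypersurface $Z_i\setminus I$ is totally geodesic.

Let $\rho_i$ be the rotation by $\pi/2$ in both planes $(x_{i+1},x_{i-1})$ and $(x_{i+2},x_{i-2})$. Its underlying permutation is $j\mapsto2i-j$. It preserves $Z_i$ and each side of it, and it exchanges $I_{i+2}$ with $I_{i-2}$. It acts on $I_i=\partial Z_i$ as a translation, so its restriction to the solid torus $Z_i$ is isotopic to the identity.

The solid tori $Z_1$ and $Z_2$ come from the facets $\{1,3,4\}$ and $\{2,4,5\}$. They are therefore disjoint, and they meet $I_4$ in four parallel circles that belong alternately to $Z_1$ and $Z_2$. For $r=1,2$, we define $M_r$ by cutting $S^4\setminus I$ along $Z_1$ and $Z_2$, and regluing the positive sides to the negative ones via $\rho_1$ and $\rho_2^r$.

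The orientable manifold $M_r$ is complete, hyperbolic, and tessellated by copies of $P^4$. Its group preserves the tessellation of $\matH^4$ by copies of $P^4$, whose symmetry group is the group of all the integral isometries of $\matH^4$, see \cite{RT}. So $M_r$ is integral arithmetic.

\begin{prop}
The manifolds $M_1$ and $M_2$ are the complements in $S^4$ of three and four tori respectively.
\end{prop}
\begin{proof}
Perform the same cut and paste on the exterior of $I_1\sqcup I_2$. The gluing maps are isotopic to the identity on the solid tori, so the result is diffeomorphic to the same exterior. The pieces of $I_3,I_4,I_5$ are annuli, and they reglue to a closed surface $F$. Hence $M_r\cong S^4\setminus(I_1\sqcup I_2\sqcup F)$.

We count the components of $F$. The solid torus $Z_1$ cuts $I_3$ and $I_4$ into annuli $I_3^\pm$ and $I_4^\pm$, according to the sign of $x_1$. Regluing via $\rho_1$ produces two surfaces
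$$J^+=I_4^+\cup I_3^-,\qquad J^-=I_4^-\cup I_3^+.$$
The solid torus $Z_2$ meets $J^\pm$ in one non-separating circle $c^\pm$, and cuts $I_5$ into two annuli.

The map $\rho_2$ exchanges the pair $c^+,c^-$ with the pair of circles in $I_5$. So for $r=1$ each annulus of $I_5$ joins $J^+$ to $J^-$, and $F$ is connected. The map $\rho_2^2$ changes the sign of $x_1$, so it exchanges $c^+$ and $c^-$, and it preserves $I_5$. So for $r=2$ there are two components, one formed by the pieces of $I_3\cup I_4$ and one by those of $I_5$.

Every component of $F$ is a cyclic chain of annuli, and we must check that it is orientable. Orient $I_3,I_4,I_5$. Each gluing is the restriction of a symmetry of $I$ that preserves the sides of $Z_i$. The gluing on the positive side of a circle of $I_j\cap Z_i$ is compatible with the orientations precisely when that symmetry sends $I_j$ to its image preserving the orientation. This depends only on $i$ and $j$. In both cases $r=1,2$, the positive sides of the two circles of $I_j\cap Z_i$ lie in the same component of $F$. So every component contains an even number of incompatible gluings, and is a torus.
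\end{proof}

Together with $L$, the \Ivan\ link, and the link of six tori, this proves Theorem \ref{range:teo}.

\subsection{One torus}
We prove Proposition \ref{24:prop}. Suppose that the complement $M'$ of $k$ tori in $S^4$ is tessellated by ideal right-angled 24-cells. Each cell has volume $4\pi^2/3$ and $\chi(M')=2$, so there are two cells.

The facets of the 24-cell can be coloured with three colours so that adjacent facets have distinct colours, uniquely up to permuting the colours; see for instance \cite{KM}. Facets that are opposite at an ideal vertex have the same colour. By reflection we get a colouring of the hyperplanes of the lifted tessellation of $\matH^4$, and $\pi_1(M')$ permutes the three colours.

A meridian acts on a horosphere as a translation. It sends each hyperplane through its fixed point to a parallel one, so it fixes all three colours. The meridians normally generate $\pi_1(M')$, so the whole group fixes the colours.

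Label each 24-cell of $\matH^4$ with the vector in $(\matZ/2\matZ)^3$ that counts the hyperplanes of each colour separating it from a base cell. All eight labels occur. The group $\pi_1(M')$ acts on the labels by translations, through a homomorphism to $(\matZ/2\matZ)^3$. There are only two orbits of cells, so the image has order at least four. By Alexander duality $H_1(M',\matZ)=\matZ^k$, and therefore $k\geq2$. \qed

\end{document}
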